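\documentclass[reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathsf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PV}{\mathbf{P}^{\forall\mkern-2mu\exists}_{\V}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lt}{{\triangleright}}
\newcommand{\cS}{\mathcal{S}}
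\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\val}[1]{[\![#1]\!]}

\title[Freely adding quantifiers in any Heyting variety]{Freely adding quantifiers to a doctrine\\ in any variety of Heyting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Herbrand's theorem for the quantifier completion of a doctrine over a small category with fibers in an arbitrary variety of Heyting algebras. The Boolean case is a theorem of Abbadini and Guffanti. In syntactic terms, Herbrand's theorem modulo a universal theory holds in the least predicate extension of every intermediate logic.

The proof rests on an algebraic result: for every cardinal $\kappa$, every Heyting algebra has an extension in the variety it generates in which all sets of at most $\kappa$ elements have both a meet and a join. We also show that the doctrinal theorem can fail if one imposes the constant domain law or adds a modal operation.
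\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Herbrand's theorem \cite{Herbrand} turns a proof of an existential statement from universal axioms into a propositional proof of a finite disjunction of instances. Lawvere's doctrines \cite{Lawvere} give it an algebraic form. The quantifier-free formulas modulo a universal theory form a doctrine $\P$, and all formulas form its quantifier completion. The theorem then computes certain inequalities of the completion inside $\P$. Abbadini and Guffanti proved this for Boolean doctrines \cite[Thms.~4.5 and~4.7]{AG}, and Wrigley treated existential completions of doctrines of distributive lattices \cite{Wrigley}.

We ask how much of classical propositional logic the theorem needs. Let $\V$ be a variety of Heyting algebras and $\P$ a doctrine with fibers in $\V$. Let $\PV$ be obtained by freely adding both quantifiers while keeping the fibers in $\V$. The identities of $\V$ can now be applied to quantified formulas, and this might produce new quantifier-free consequences. Thus it is not even clear that $\P$ embeds into $\PV$.

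Our main result, Theorem~\ref{t:herbrand}, is that Herbrand's theorem holds in $\PV$ for \emph{every} $\V$. It covers all formulas in which $\exists$ occurs only positively and $\forall$ only negatively, at any nesting depth. For Boolean algebras it gives back the Herbrand theorem of \cite{AG} (Remark~\ref{r:boolean}). As an illustration, let $L$ be an intermediate propositional logic, $\mathbf{Q}L$ its least predicate extension, and $\T$ a universal theory in a language with a constant. For quantifier-free $\delta$, we obtain that
\[
\T\vdash_{\mathbf{Q}L}\exists x\,\delta(x)
\]
holds exactly when some disjunction $\delta(t_1)\lor\dots\lor\delta(t_n)$ follows in the propositional logic $L$ from instances of $\T$.

Algebraic proofs of Herbrand's theorem for non-classical logics use models with values in complete algebras; see Cintula and Metcalfe \cite{CM}, Cintula, Diaconescu and Metcalfe \cite{CDM}, and Terui \cite{Terui}. In particular, Terui's approach applies to varieties closed under canonical extensions. Our final step follows this pattern. The obstacle for an arbitrary $\V$ is that the standard completions may leave $\V$. There are non-canonical varieties, and only three varieties of Heyting algebras are closed under MacNeille completions \cite{HB}.\footnote{The route through the epsilon calculus is limited too: Baaz and Zach \cite{BZ} show that the extended first epsilon theorem holds only for the finite-valued G\"odel logics.}

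Most of the paper is therefore spent constructing models. In Section~\ref{s:complete} we show that every member of $\V$ embeds into a $\kappa$-complete member of $\V$ (Theorem~\ref{t:complete}). We adjoin meets and joins one at a time. Each is approximated in a saturated algebra, and a faulty approximation is repaired in finitely many rounds. Section~\ref{s:herbrand} deduces Herbrand's theorem. Section~\ref{s:limits} shows that it does not extend to constant domains or to Heyting algebras with an additional operation.

\section{Preliminaries}

\subsection{Doctrines and their quantifier completion}

Throughout, $\V$ is a variety of Heyting algebras. We adapt the terminology of \cite{AG}.

\begin{definition}[$\V$-doctrine]
A \emph{$\V$-doctrine} is a functor $\P\colon\C\op\to\V$, where $\C$ has finite products. A \emph{morphism} $(M,\mathfrak m)\colon\P\to\R$ consists of a finite-product-preserving functor $M$ between the bases and a natural transformation $\mathfrak m\colon\P\to\R\circ M\op$.

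A $\V$-doctrine is \emph{first-order} if each reindexing $\P(X)\to\P(X\times Y)$ along a projection has a left adjoint $\exists Y$ and a right adjoint $\forall Y$, both natural in $X$ (the Beck--Chevalley condition). A \emph{first-order morphism} is one that preserves both quantifiers.
\end{definition}

\begin{definition}[Quantifier completion]
A \emph{quantifier completion} of a $\V$-doctrine $\P$ is a morphism from $\P$ to a first-order $\V$-doctrine $\PV$ through which every morphism from $\P$ to a first-order $\V$-doctrine factors by a unique first-order morphism.
\end{definition}

If $\C$ is small, there is a quantifier completion of the form $(\id_\C,\mathfrak i)\colon\P\to\PV$. Indeed, as in the Boolean case \cite{AG25}, the first-order $\V$-doctrines over $\C$ form a many-sorted variety, and we take the member presented by the elements and operation tables of $\P$. Morphisms $(M,\mathfrak m)\colon\P\to\R$ that change the base are covered because $\R\circ M\op$ is first-order whenever $\R$ is.

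A Heyting algebra is \emph{$\kappa$-complete} if every subset of cardinality at most $\kappa$ has a meet and a join.

\begin{example}\label{e:model}
Let $B\in\V$ be $\kappa$-complete, and let $M\colon\C\to\mathsf{Set}$ preserve finite products, with $|M(X)|\le\kappa$ for all $X$. Then $X\mapsto B^{M(X)}$ is a first-order $\V$-doctrine. Its quantifiers are joins and meets indexed by $M(Y)$.
\end{example}

\subsection{Preliminaries on Heyting algebras}

The \emph{points} of a Heyting algebra are its prime filters, ordered by inclusion. We identify an element $a$ with the set of points containing it, and write $y\in a$. Thus $y\in a\to b$ if and only if every $y'\ge y$ in $a$ is in $b$. By Zorn's lemma, every point outside $a$ lies below a point that is maximal outside $a$.

\begin{definition}[KM-algebra]
A \emph{KM-algebra} is a Heyting algebra with a unary operation $\lt$ such that
\[
a\le\lt a,\qquad (\lt a\to a)=a,\qquad \lt a\le b\lor(b\to a).
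\]
\end{definition}

In a KM-algebra,
\begin{equation}\label{eq:later}
y\in\lt a\iff y'\in a\text{ for all }y'>y.
\end{equation}
For the forward implication, apply the third axiom to some $b$ with $y'\in b$ and $y\notin b$. Conversely, if the right-hand side holds and $y\notin\lt a$, then $y\in(\lt a\to a)=a\le\lt a$, which is absurd.

The second axiom also gives
\begin{equation}\label{eq:lob}
n\land\lt a\le a\implies n\le a.
\end{equation}
By \eqref{eq:later}, for each element $v$ the relation $v\land a=v\land b$ is a congruence of KM-algebras. We denote it by $a\equiv_v b$.

We use two known theorems.

\begin{theorem}[Kuznetsov and Muravitsky; see \cite{Kuznetsov,Muravitsky,JK}]\label{t:km}
Every Heyting algebra $A$ embeds into the Heyting reduct of a KM-algebra, with this reduct in the variety generated by $A$.
\end{theorem}

\begin{theorem}[Ruitenburg \cite{Ruitenburg}]\label{t:ruit}
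For every Heyting term $\varphi(z,\vec p)$ there is $m$ such that $\varphi^{m+2}=\varphi^m$ holds in all Heyting algebras, where the exponent denotes iteration in $z$.
\end{theorem}

\section{Adding meets and joins inside a variety}\label{s:complete}

This section proves the following theorem, which makes no reference to doctrines.

\begin{theorem}\label{t:complete}
For every infinite cardinal $\kappa$, every $A\in\V$ embeds into a $\kappa$-complete member of $\V$.
\end{theorem}

\subsection{Positions and commitments}

A \emph{system} over $A$ consists of variables $x_\eta$ indexed by an ordinal $\lambda$, together with sets $F_\eta$ of Heyting terms in the variables $x_\zeta$, $\zeta<\eta$, with constants from $A$. Each variable is declared a \emph{meet variable} or a \emph{join variable}. We want $x_\eta$ to become the meet, respectively the join, of $F_\eta$.

\begin{notation}
Fix a system and an infinite cardinal $\mu\ge|A|,|\lambda|$. In this section, \emph{small} means of cardinality at most $\mu$. By Theorem~\ref{t:km} and the existence of saturated elementary extensions \cite{CK}, fix a $\mu^+$-saturated KM-algebra $H\supseteq A$ whose Heyting reduct is in $\V$.

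\emph{Terms} may contain $\lt$ and constants from $H$. A term is \emph{plain} if it does not contain $\lt$. A \emph{condition} is a first-order formula in the language of KM-algebras with parameters from $H$. For $\xi\le\lambda$, a subset of $H^\xi$ is \emph{closed} if it is defined by a small set of conditions.

Let $X_\xi$ be the closed set of those $g\in H^\xi$ such that, for all $\eta<\xi$ and $t\in F_\eta$, we have $g_\eta\le t(g)$ if $x_\eta$ is a meet variable, and $t(g)\le g_\eta$ if it is a join variable. It is nonempty, since we may assign $\bot$ to meet variables and $\top$ to join variables.
\end{notation}

By saturation, a small family of closed sets with the finite intersection property has nonempty intersection. Consequently, projections of closed sets are closed, and a condition true on a closed set follows from finitely many of its defining conditions.

\begin{definition}[Position, commitment]
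A \emph{position} $\pi$ of length $\xi$ consists of an element $v_\pi\in H$ and a class $[\pi]\subseteq X_\xi$ of the coordinatewise relation $\equiv_{v_\pi}$. We write $(v,g)$ for the position given by $v$ and the class of $g$.

A \emph{commitment} is a pair $(u,\Gamma)$ with $u\in H$ and $\Gamma\subseteq X_\xi$ closed. A position $\pi$ \emph{honors} it if $u\le v_\pi$ and $[\pi]\cap\Gamma\ne\varnothing$. We denote the set of such positions by $O(u,\Gamma)$.

A family $\cS$ of commitments is \emph{coherent} if $[\pi]\cap\Gamma_1\cap\dots\cap\Gamma_k\ne\varnothing$ whenever $\pi$ honors $(u_1,\Gamma_1),\dots,(u_k,\Gamma_k)\in\cS$. By Zorn's lemma, each coherent family lies in a maximal one, which we call a \emph{maximal family}.
\end{definition}

Intuitively, a position freezes the values of the variables on $v_\pi$. A commitment promises that, if the frozen part is compatible with $\Gamma$, the remaining values will be chosen inside $\Gamma$.

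\begin{lemma}\label{l:inter}
Let $\cS$ be a maximal family, and let $\pi$ honor a small, possibly empty, set of commitments $(u_i,\Gamma_i)\in\cS$. Put $\Gamma=[\pi]\cap\bigcap_i\Gamma_i$. Then $(v_\pi,\Gamma)\in\cS$, and $\pi$ honors it.
\end{lemma}

\begin{proof}
By coherence and saturation, $\Gamma\neq\varnothing$. A position $\pi'$ honoring $(v_\pi,\Gamma)$ honors every $(u_i,\Gamma_i)$ and satisfies $[\pi']\subseteq[\pi]$. Hence, again by coherence and saturation, $\cS\cup\{(v_\pi,\Gamma)\}$ is coherent.
\end{proof}

\begin{definition}[Forcing]
Let $\cS$ be a maximal family. We give the set of positions the topology with basis $O(u,\Gamma)$, for $(u,\Gamma)\in\cS$. A position $\pi$ \emph{forces} a condition $\chi$, written $\pi\Vdash\chi$, if $\chi$ is true on $\Gamma$ for some $(u,\Gamma)\in\cS$ honored by $\pi$.
\end{definition}

We use the following consequences of Lemma~\ref{l:inter} without further mention.
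\begin{itemize}
\item Every neighborhood of $\pi$ contains one of the form $O(v_\pi,\Gamma)$ with $(v_\pi,\Gamma)\in\cS$.
\item The positions forcing a given small set of conditions form an open set.
\item The conditions forced by $\pi$ are closed under conjunction and under consequence in $H$. They include all conditions true on $[\pi]$, and each is satisfied by a member of $[\pi]$.
\end{itemize}
An inequality $v_\pi\land s\le t$ has constant truth value on $[\pi]$. So it is forced exactly when it holds at some member of $[\pi]$.

For $\eta\le\xi$, let $p\colon X_\xi\to X_\eta$ be the restriction map, and put $p(v,g)=(v,pg)$. Every position $\rho=(v,g)$ satisfies
\begin{equation}\label{eq:lift}
p[\rho]=[p\rho].
\end{equation}
Indeed, extend $h\in[p\rho]$ by setting $h_\zeta=v\land g_\zeta$ at meet variables and $h_\zeta=v\to g_\zeta$ at join variables. The result satisfies $h\equiv_v g$, and the inequalities defining $X_\xi$ follow from those for $g$.

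In particular, $\rho$ honors the \emph{pullback} $(u,p^{-1}\Delta)$ if and only if $p\rho$ honors $(u,\Delta)$. A family of length $\xi$ \emph{extends} one of length $\eta$ if it contains all the pullbacks of its members.

\begin{lemma}[Extensions are conservative]\label{l:cons}
Let a maximal family $\cN$ extend a maximal family $\cM$. Then $p$ is an open map on positions. Moreover, for a condition $\chi$ in the variables of $\cM$, we have $\rho\Vdash\chi$ if and only if $p\rho\Vdash\chi$.
\end{lemma}

\begin{proof}
Let $(u,\Gamma)\in\cN$. Suppose that $\pi$ honors $(u,p\Gamma)$ and finitely many members of $\cM$. Choose $g\in\Gamma$ with $pg\in[\pi]$. Then $(v_\pi,g)$ honors $(u,\Gamma)$ and the pullbacks of those members. Applying coherence of $\cN$ and projecting, we see that $\cM\cup\{(u,p\Gamma)\}$ is coherent.

Thus $(u,p\Gamma)\in\cM$, and $p$ maps $O(u,\Gamma)$ onto $O(u,p\Gamma)$. This gives openness and the forward implication. The converse holds because $\cN$ contains the pullbacks.
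\end{proof}

\begin{definition}[Rule, correct family]
Let $s$ be a plain term. If $x_\eta$ is a meet variable, the term $s\to x_\eta$ is a \emph{rule}, with \emph{premises} $s\le t$ for $t\in F_\eta$. If $x_\eta$ is a join variable, $x_\eta\to s$ is a rule, with premises $t\le s$ for $t\in F_\eta$.

A maximal family is \emph{correct} if, for every rule $R$ in its variables, each position $\pi$ that forces the premises of $R$ and $v_\pi\le R$ also forces $R=\top$.
\end{definition}

Our goal is a correct family of length $\lambda$.

\subsection{Repairing an equation in finitely many rounds}

Fix a maximal family $\cS$ and a finite set $\Sigma$ of terms closed under subterms. The variables and constants in $\Sigma$ are its \emph{leaves}.

\begin{notation}\label{n:cell}
Let $S\subseteq\Sigma$, and let $P_0$ be the set of leaves in $S$. For $P\subseteq P_0$, define $S[P]\subseteq\Sigma$ recursively. Its leaves are those of $P$; membership of meets and joins is decided classically; and
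\begin{align*}
(s_1\to s_2)\in S[P]&\iff (s_1\to s_2)\in S\text{ and }(s_1\notin S[P]\text{ or }s_2\in S[P]),\\
\lt s\in S[P]&\iff s\in S.
\end{align*}
Given also a position $\pi=(v,g)$, put
\[
a=\bigwedge_{s\in S}(v\to s(g))\land\bigwedge_{s\in\Sigma\setminus S}\big((v\to s(g))\to v\big).
\]
This element of $H$ does not depend on the choice of $g\in[\pi]$, and we treat it as a constant. Finally, define the terms
\[
w=\bigwedge S,\qquad
q=\begin{cases}\bigwedge P_0&\text{if }S[P_0]=S,\\ v&\text{otherwise,}\end{cases}\qquad
n_P=a\land\bigwedge P\land\bigwedge_{\ell\in P_0\setminus P}(\ell\to q).
\]
The terms $q$ and $n_P$ are plain.
\end{notation}

\begin{lemma}\label{l:cell}
Evaluate all terms at a member of $[\pi]$, and put $\tp(y)=\{s\in\Sigma\mid y\in s\}$.
\begin{enumerate}
\item If $y\in a\setminus v$, then $\tp(y)\subseteq S$.
\item We have $a\land v\le a\land w=a\land q$.
\item Every $y\in(a\land\lt w)\setminus w$ lies in $(n_P\land\lt q)\setminus q$ for some $P\subseteq P_0$.
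\item Every $y\in(n_P\land\lt q)\setminus q$ satisfies $\tp(y)=S[P]$. If all terms of $\Sigma$ are plain, this holds for every $y\in n_P\setminus q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in a\setminus v$, the definition of $a$ says that $y\in v\to s$ if and only if $s\in S$. This proves (1). If also $y\in\lt w$, it follows that the terms of $\Sigma$ true at all $y'>y$ are exactly those of $S$. Induction on terms then gives
\begin{equation}\label{eq:type}
y\in(a\land\lt w)\setminus v\implies\tp(y)=S[P],\quad\text{where $P$ is the set of leaves in $\tp(y)$.}
\end{equation}

(2). Clearly $a\land v\le w$. Suppose $S[P_0]=S$, so that $w\le q$. If $a\land q\nleq w$, choose $y\in a\land q$ maximal outside $w$. Then \eqref{eq:type} gives $\tp(y)=S$, contradicting $y\notin w$. Suppose instead $S[P_0]\ne S$. A point of $(a\land w)\setminus v$ would have type $S$ by (1), and type $S[P_0]$ by \eqref{eq:type}. So there is no such point.

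(3). Take the set $P$ of leaves in $\tp(y)$, and use (1) and (2).

(4). A point of $n_P\setminus q$ lies outside $v$, and the leaves in its type are exactly those of $P$. The first assertion follows from \eqref{eq:type}.

For the second, use induction on terms, for all points of $n_P\setminus q$ at once. Only implications need an argument. An implication outside $S$ fails at these points by (1). An implication in $S$ holds on $a\land q$. Every point above $y$ lies in $a\land q$ or in $n_P\setminus q$, so the induction hypothesis gives the clause defining $S[P]$.
\end{proof}

\begin{definition}[Defect]
Let $\theta\in\Sigma$. A pair $(S,P)$ as in Notation~\ref{n:cell} is \emph{bad} for $\theta$ if $S[P]\subseteq S$ and $\theta\in S\setminus S[P]$. It is a \emph{defect} of $\theta$ at $\pi$ if, in addition, $\pi\nVdash n_P\le q$.
\end{definition}

The counting in the next proof is modeled on Ghilardi's argument for projective formulas \cite{Ghilardi}.

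\begin{lemma}[Repair]\label{l:rounds}
Let $O$ be open, and let $U=\{\pi\in O\mid\pi\Vdash v_\pi\le\theta\}$. If $\theta$ has no defect at any position in $U$, then every position in $U$ forces $\theta=\top$.
\end{lemma}

\begin{proof}
We may assume $O=O(u,\Gamma)$ with $(u,\Gamma)\in\cS$. Take $\pi\in U$ and finitely many commitments of $\cS$ honored by $\pi$, including $(u,\Gamma)$. We claim that some $g\in[\pi]$ lies in all their closed sets and satisfies $\theta(g)=\top$.

Define positions $\pi_i=(v_i,g_i)\in U$ honoring these commitments, starting with $\pi_0=\pi$. By coherence, choose $g_{i+1}\in[\pi_i]$ in all the given closed sets and satisfying $n_P\le q$ for every bad pair, these terms being formed at $\pi_i$. Put $v_{i+1}=\theta(g_{i+1})\ge v_i$.

For a point $y$, let $S_i(y)=\{s\in\Sigma\mid y\in v_i\to s(g_i)\}$. This set increases with $y$ and decreases with $i$. We show by induction that
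\begin{equation}\label{eq:count}
y\notin v_i\implies|S_i(y)|\le|\Sigma|-i.
\end{equation}
The case $i=0$ is trivial. If the assertion holds for $i$ and fails for $i+1$, it fails at a point $y$ maximal outside $v_{i+1}$. Put $S=S_{i+1}(y)$, and note that $\theta\in S$. The induction hypothesis gives $S_i(y')=S$ for all $y'\ge y$ outside $v_i$. Hence $y\in a$, with $a$ formed from $S$ at $\pi_i$.

Evaluate terms at $g_{i+1}$. All $y'>y$ lie in $v_{i+1}$, so $y\in\lt w$. Also $y\notin w$, because $y\notin\theta$. By Lemma~\ref{l:cell}, there is $P$ with $y\in n_P\setminus q$ and $S[P]=\tp(y)\subseteq S$. This pair is bad, contrary to the choice of $g_{i+1}$.

Thus \eqref{eq:count} holds. For $i=|\Sigma|+1$ it gives $\theta(g_i)=v_i=\top$, which proves the claim.

Let $\Gamma'=\{g\in\Gamma\mid\theta(g)=\top\}$. By the claim, $O(u,\Gamma')=U$ and $\cS\cup\{(u,\Gamma')\}$ is coherent. By maximality, $(u,\Gamma')\in\cS$.
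\end{proof}

As a first application, inequalities involving $\lt$ can be tested with plain terms.

\begin{lemma}\label{l:test}
Let $O$ be open, $b$ a term and $\delta$ a plain term. Suppose that, for all $\pi\in O$ and all plain $n$,
\[
\pi\Vdash n\land v_\pi\le\delta\ \text{ and }\ \pi\Vdash n\land\lt\delta\le b\quad\implies\quad\pi\Vdash n\le\delta.
\]
Then every $\pi\in O$ forcing $v_\pi\land b\le\delta$ forces $b\le\delta$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:rounds} to $\theta=b\to\delta$. Let $(S,P)$ be bad and $\pi\in O$. Then $b\in S[P]\subseteq S$ and $\delta\notin S[P]$.

On $[\pi]$ we have $n_P\land q\le w\le b\land\theta\le\delta$. Lemma~\ref{l:cell}(4) gives $n_P\land\delta\land\lt q\le q$, so $n_P\land\delta\le q$ by \eqref{eq:lob}. Thus $n_P\land\delta=n_P\land q$. It follows that
\[
n_P\land v_\pi\le\delta\qquad\text{and}\qquad n_P\land\lt\delta=n_P\land\lt q\le b.
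\]
By hypothesis, $\pi$ forces $n_P\le\delta$, and hence $n_P\le q$. So there is no defect.
\end{proof}

\subsection{Adding one variable}

Fix a correct family $\cM$ of length $\xi<\lambda$, and write $j=x_\xi$ and $F=F_\xi$. A term is \emph{old} if its variables precede $j$. The letters $\pi$ and $\rho$ denote positions of lengths $\xi$ and $\xi+1$, respectively. We write $\bar\rho=p\rho$ and call $\rho$ a \emph{lift} of $\bar\rho$. We let $d_\rho$ be the constant value of $v_\rho\land j$ on $[\rho]$.

We first single out the old terms that will be placed below and above $j$.

\begin{definition}
\leavevmode
\begin{enumerate}
\item A plain old term $r$ is a \emph{minorant} at $\pi$ if $\pi\Vdash r\le t$ for every $t\in F$ when $j$ is a meet variable, and for some $t\in F$ when $j$ is a join variable.
\item A plain old term $\delta$ is a \emph{majorant} at $\pi$ if, for all $\pi'$ in some neighborhood of $\pi$ and all minorants $r$ at $\pi'$,
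\[
\pi'\Vdash v_{\pi'}\land r\le\delta\implies\pi'\Vdash r\le\delta.
\]
\item An old term $b$, not necessarily plain, is \emph{admissible} at $\pi$ if, for all $\pi'$ in some neighborhood of $\pi$ and all majorants $\delta$ at $\pi'$,
\[
\pi'\Vdash v_{\pi'}\land b\le\delta\implies\pi'\Vdash b\le\delta.
\]
\end{enumerate}
\end{definition}

For a fixed term, each of these properties defines an open set of positions. If $j$ is a meet variable, the members of $F$ are majorants everywhere. If $j$ is a join variable, they are minorants everywhere, and any plain old term forced by $\pi$ to be above all of them is a majorant at $\pi$.

\begin{lemma}\label{l:adm}
\leavevmode
\begin{enumerate}
\item If $\delta$ is a majorant at $\pi$ and $n$ is plain and old, then $n\to\delta$ is a majorant at $\pi$.
\item To check admissibility, it suffices to consider majorants $\delta$ with $\pi'\Vdash v_{\pi'}\le\delta$.
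\item The terms admissible at $\pi$ include $v_\pi$ and all minorants at $\pi$. They are closed under finite joins, and downward closed for the order forced by $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). If $r$ is a minorant, so is $r\land n$.

(2). Suppose $\pi'\Vdash v_{\pi'}\land b\le\delta$. Let $c$ be the constant value of $v_{\pi'}\to b$ on $[\pi']$. Then $\pi'$ forces $b\le c$ and $v_{\pi'}\le c\to\delta$. By (1), $c\to\delta$ is a majorant. If $\pi'$ forces $b\le c\to\delta$, it forces $b\le\delta$.

(3). Downward closure follows from (2). The other assertions follow directly from the definitions.
\end{proof}

\begin{definition}[Generic condition]
Let $I(\rho)$ be the set of terms $b$ admissible at $\bar\rho$ such that $\bar\rho\Vdash v_\rho\land b\le d_\rho$. An \emph{operator at $\rho$} is a term $\varphi(j)$, built from $j$ and old terms using $\land,\lor,\to$, such that $\varphi(b)\in I(\rho)$ for all $b\in I(\rho)$.

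A condition $\chi(j)$, which may also contain old variables, is \emph{generic at $\rho$} if there is an operator $\varphi$ at $\rho$ such that, for all $b\in I(\rho)$,
\[
\bar\rho\Vdash\varphi(b)\le b\implies\bar\rho\Vdash\chi(b).
\]
A closed set is \emph{generic at $\rho$} if every condition true on it is generic at $\rho$.
\end{definition}

The set $I(\rho)$ contains $\bot$ and $d_\rho$ and is closed under finite joins. Hence a join of two operators is an operator, and generic conditions are closed under conjunction and consequence. In particular, genericity of a closed set can be checked on its defining conditions. The condition $\varphi(j)\le j$ is generic for each operator $\varphi$. So is $b\le j$ for each $b\in I(\rho)$.

\begin{lemma}\label{l:generic}
Every closed set generic at $\rho$ is nonempty, and $[\rho]$ is generic at $\rho$.
\end{lemma}

\begin{proof}
Given an operator $\varphi$, iterate $b\mapsto b\lor\varphi(b)$ starting from $\bot$. The iterates increase and stay in $I(\rho)$. By Theorem~\ref{t:ruit}, one of them satisfies $\varphi(b)\le b$ identically. Thus every generic condition is satisfiable, and saturation gives the first assertion.

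The conditions defining $[\bar\rho]$ are forced by $\bar\rho$, so they are generic. The condition $v_\rho\land j=d_\rho$ is generic by the definition of $I(\rho)$ and because $d_\rho\in I(\rho)$.

Let $t\in F$. If $j$ is a meet variable, then $t$ is a majorant and $\bar\rho\Vdash d_\rho\le t$. Hence $\bar\rho\Vdash b\le t$ for all $b\in I(\rho)$, and $j\le t$ is generic. If $j$ is a join variable, then $t\in I(\rho)$, so $t\le j$ is generic.
\end{proof}

Let $\cN_0$ consist of the commitments $(u,\Gamma)$ of length $\xi+1$ such that $\Gamma$ is generic at every position in $O(u,\Gamma)$. It extends $\cM$, and it is coherent by Lemma~\ref{l:generic}. Fix a maximal family $\cN\supseteq\cN_0$. From now on, forcing and topology in length $\xi+1$ refer to $\cN$, and we use Lemma~\ref{l:cons} freely. By Lemma~\ref{l:generic}:
\begin{equation}\label{eq:principle}
\text{if $\Gamma$ is generic at $\rho$ and throughout $O(v_\rho,\Gamma)$, then $\rho$ forces every condition true on $\Gamma$.}
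\end{equation}

\begin{lemma}\label{l:bounds}
\leavevmode
\begin{enumerate}
\item If $\delta$ is a majorant at $\bar\rho$ and $\rho\Vdash v_\rho\land j\le\delta$, then $\rho\Vdash j\le\delta$.
\item An old term $b$ belongs to $I(\rho)$ if and only if $\rho\Vdash b\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Choose a basic neighborhood $O(v_\rho,\Delta)$ of $\bar\rho$ on which $\delta$ is a majorant. Let $\Gamma$ be the part of $p^{-1}\Delta$ where $j\le\delta$. If $\rho'=\rho$ or $\rho'\in O(v_\rho,\Gamma)$, then $\bar\rho'\in O(v_\rho,\Delta)$ and $\bar\rho'\Vdash d_{\rho'}\le\delta$. By admissibility, $\bar\rho'\Vdash b\le\delta$ for all $b\in I(\rho')$. So $\Gamma$ is generic at $\rho'$, and \eqref{eq:principle} applies.

(2). Let $b\in I(\rho)$. Choose a basic neighborhood $O(v_\rho,\Delta)$ of $\bar\rho$ on which $b$ is admissible, and let $\Gamma$ be the part of $p^{-1}\Delta$ where $b\le j$. Then $b\in I(\rho')$ for all $\rho'\in O(v_\rho,\Gamma)$, so \eqref{eq:principle} applies again.

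Conversely, suppose $\rho\Vdash b\le j$. We only need to show admissibility. Every $\pi'$ near $\bar\rho$ has a lift $\rho'$ forcing $b\le j$. If $\delta$ is a majorant at $\pi'$ with $\pi'\Vdash v_{\pi'}\le\delta$, then $\rho'\Vdash j\le\delta$ by (1). Hence $\pi'\Vdash b\le\delta$. Now use Lemma~\ref{l:adm}(2).
\end{proof}

The next lemma passes from properties of the terms below $j$ to properties of $j$.

\begin{lemma}[Transfer]\label{l:transfer}
Let $O$ be an open neighborhood of $\rho$, and let $\delta,c,q$ be old terms.
\begin{enumerate}
\item Suppose $\rho\Vdash v_\rho\land j\le\delta$. Suppose also that $\bar\rho'\Vdash b\le\delta$ whenever $\rho'\in O$, $b\in I(\rho')$ and $\bar\rho'\Vdash v_{\rho'}\land b\le\delta$. Then $\rho\Vdash j\le\delta$.
\item Put $\varphi(j)=c\land(q\to j)$, and suppose $\rho\Vdash v_\rho\land\varphi(j)\le j$. Suppose also that $\varphi(b)$ is admissible at $\bar\rho'$ whenever $\rho'\in O$ and $b\in I(\rho')$. Then $\rho\Vdash\varphi(j)\le j$.
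\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $O=O(v_\rho,\Gamma)$ with $(v_\rho,\Gamma)\in\cN$. Let $\psi$ be the desired conclusion, and consider the closed set
\[
\Gamma'=\{(g,z)\in X_{\xi+1}\mid \psi(g,z)\text{ holds, and }(g,z')\in\Gamma\text{ for some }z'\ge z\}.
\]
By \eqref{eq:principle}, it suffices to show that $\Gamma'$ is generic at $\sigma$ whenever $\sigma=\rho$ or $\sigma\in O(v_\rho,\Gamma')$. In both cases we can write $\sigma=(v,(g,z))$, with $(g,z')\in\Gamma$ for some $z'\ge z$. Put $\rho'=(v,(g,z'))$. Then $\rho'\in O$, $\bar\rho'=\bar\sigma$ and $I(\sigma)\subseteq I(\rho')$.

Let $\chi(j)$ be true on $\Gamma$. For $b\in I(\sigma)$, the position $\rho'$ forces $b\le j$ and $\chi(j)$. Thus $\bar\sigma$ forces ``there is $z'\ge b$ with $\chi(z')$''. It follows that ``there is $z'\ge j$ with $\chi(z')$'' is generic at $\sigma$.

It remains to show that $\psi$ is generic at $\sigma$. Let $b\in I(\sigma)$. In case (1), evaluating at $g$ gives $v\land b\le v\land z\le\delta$, so the hypothesis yields $\bar\sigma\Vdash b\le\delta$. In case (2), $\varphi(b)$ is admissible at $\bar\sigma$, and evaluating at $g$ gives $v\land\varphi(b)\le v\land\varphi(z)\le d_\sigma$. So $\varphi$ is an operator at $\sigma$.
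\end{proof}

\subsection{The extended family is correct}

Fix a rule $R$ in the variables up to and including $j$. We first treat a region where $j$ coincides with an old term.

\begin{lemma}\label{l:exact}
Let $n,q$ be plain old terms. Suppose that $\rho$ forces the premises of $R$, as well as $n\land j=n\land q$ and $n\land v_\rho\le R$. Then $\rho\Vdash n\le R$.
\end{lemma}

\begin{proof}
Write $R$ as $s\to x_\eta$ or $x_\eta\to s$. Let $s'$ result from substituting $q$ for $j$ in $s$, so that $\rho\Vdash n\land s=n\land s'$.

In the meet case, put $r=n\land s'$. Then $\rho$ forces $v_\rho\land r\le x_\eta$, and $r\le t$ for all $t\in F_\eta$. If $\eta<\xi$, correctness of $\cM$ gives $\rho\Vdash r\le x_\eta$. If $\eta=\xi$, then $r$ is a minorant, and Lemma~\ref{l:bounds}(2) gives the same conclusion.

In the join case, put $r=n\to s'$. Then $\rho$ forces $v_\rho\land x_\eta\le r$, and $t\le r$ for all $t\in F_\eta$. If $\eta<\xi$, correctness of $\cM$ gives $\rho\Vdash x_\eta\le r$. If $\eta=\xi$, then $r$ is a majorant, and we use Lemma~\ref{l:bounds}(1).
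\end{proof}

Next we treat the region where $j$ is true.

\begin{lemma}\label{l:inside}
If $\rho$ forces the premises of $R$ and $v_\rho\le R$, then $\rho\Vdash j\le R$.
\end{lemma}

\begin{proof}
Let $\delta$ result from substituting $\top$ for $j$ in $R$, so that $j\land R=j\land\delta$. We apply Lemma~\ref{l:transfer}(1) to the open set of positions forcing the premises.

Fix an old term $b$. Let $W$ be the open set of positions having a lift that forces the premises and $b\le j$. It suffices to verify the hypothesis of Lemma~\ref{l:test} for $W$, $b$ and $\delta$. So let $\pi\in W$ force $n\land v_\pi\le\delta$ and $n\land\lt\delta\le b$, with $n$ plain.

We claim that $n\to\delta$ is a majorant at $\pi$. Let $\pi'\in W$ force $n\land\lt\delta\le b$, and let $\rho'$ be a lift witnessing $\pi'\in W$. Let $r$ be a minorant at $\pi'$ with $\pi'\Vdash v_{\pi'}\land r\land n\le\delta$. Then $\rho'$ forces
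\[
v_{\pi'}\land r\land n\le n\land\delta\le b\land\delta\le j\land\delta\le R.
\]
Since $r\land n$ is a minorant, Lemma~\ref{l:bounds}(2) gives $\rho'\Vdash r\land n\le j$. Lemma~\ref{l:exact}, with $q=\top$, now gives $\rho'\Vdash r\land n\le j\land R\le\delta$. This proves the claim.

The term $b$ is admissible at $\pi$ by Lemma~\ref{l:bounds}(2), and $\pi\Vdash v_\pi\le n\to\delta$. Thus $\pi$ forces $n\land\lt\delta\le n\land b\le\delta$. By \eqref{eq:lob}, it forces $n\le\delta$.
\end{proof}

The last preparation handles points at which $j$ and an old term become false simultaneously.

\begin{lemma}\label{l:simul}
Let $n,q$ be plain old terms. Suppose that $\rho$ forces the premises of $R$, the inequality $n\land v_\rho\le j$, and
\begin{equation}\label{eq:simul}
n\land q\land j\le R,\qquad n\land(j\leftrightarrow q)\land R\le q.
\end{equation}
Then $\rho\Vdash n\land\lt q\land(q\to j)\le j$.
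\end{lemma}

\begin{proof}
Put $\varphi(j)=n\land\lt q\land(q\to j)$. Fix an old term $b$. Let $W$ be the open set of positions having a lift that forces the premises, \eqref{eq:simul} and $b\le j$. By Lemma~\ref{l:transfer}(2), it suffices to show that $\varphi(b)$ is admissible throughout $W$.

For each plain old $\delta$, we apply Lemma~\ref{l:test} to $\varphi(b)$ and $\delta$, on the open part of $W$ where $\delta$ is a majorant. Let $\pi$ lie in this part, with a lift $\rho'$ witnessing $\pi\in W$. Let $m$ be a plain term such that $\pi$ forces
\[
m\land v_\pi\le\delta\qquad\text{and}\qquad m\land\lt\delta\le\varphi(b).
\]
We must show that $\pi\Vdash m\le\delta$. All inequalities below are forced by $\rho'$.

Applying Lemma~\ref{l:bounds}(1) to the majorant $m\to\delta$ gives $m\land j\le\delta$. Hence
\[
m\land q\land\lt\delta\le m\land b\le m\land j\le\delta.
\]
By \eqref{eq:lob}, $m\land q\le\delta$. The same display then gives $m\land q\le j$.

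Put $m'=m\land n\land(\delta\to q)$. The preceding inequalities give $m'\land j=m'\land q$ and
\[
m'\land v_\pi\le m'\land\delta\le n\land q\land j\le R.
\]
Lemma~\ref{l:exact} yields $m'\le R$. By \eqref{eq:simul}, $m'\le m\land q\le\delta$.

Finally, a point of $m$ that is maximal outside $\delta$ lies in $m\land\lt\delta\le n\land\lt q$. It therefore lies in $\delta\to q$, and so in $m'$. This is impossible since $m'\le\delta$. Hence $m\le\delta$.
\end{proof}

\begin{proposition}\label{p:step}
The family $\cN$ is correct.
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of $j$ and the subterms of $R$; these are all plain. Let $\rho$ force the premises of $R$ and $v\le R$, where $v=v_\rho$. Let $(S,P)$ be bad for $R$, and use Notation~\ref{n:cell} at $\rho$. By Lemma~\ref{l:rounds}, it suffices to show that $\rho\Vdash n_P\le q$. Lemma~\ref{l:cell} gives, on $[\rho]$,
\begin{equation}\label{eq:cellR}
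a\land q\le R\qquad\text{and}\qquad n_P\land R\le q.
\end{equation}

\emph{Case 1: $j\notin S$.} By Lemma~\ref{l:cell}(1), $a\land j=a\land d_\rho$ on $[\rho]$. Lemma~\ref{l:exact} gives $\rho\Vdash a\le R$, and we conclude by \eqref{eq:cellR}.

\emph{Case 2: $j\in P$.} Lemma~\ref{l:inside} gives $\rho\Vdash n_P\le j\le R$, and we conclude in the same way.

From now on, $j\in P_0\setminus P$. Let $q'$ result from substituting $\top$ for $j$ in $q$. On $[\rho]$ we have
\[
a\land v\le j\qquad\text{and}\qquad a\land q=a\land q'\land j.
\]

\emph{Case 3: $S[P_0]=S$ and $P=P_0\setminus\{j\}$.} Here $n_P$ equals the old term $n=a\land q'$, so it suffices to show $\rho\Vdash n\le j$. By Lemma~\ref{l:bounds}(2), we only need $n$ to be admissible at $\bar\rho$.

Suppose $R=s\to x_\eta$. Then $s\in S[P]\subseteq S$ and $x_\eta\notin P$. Since both $R$ and $s$ belong to $S=S[P_0]$, we have $x_\eta\in P_0$. Hence $x_\eta=j$. Lemma~\ref{l:cell} gives $n\le s$ on $[\rho]$. By the premises, $n$ is a minorant, and so it is admissible.

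Suppose $R=x_\eta\to s$. Then $x_\eta\in P$, so $\eta<\xi$ and $n\le x_\eta$. Also $s\notin S[P]$, so $n\land s\le j$ on $[\rho]$. Thus $\rho\Vdash n\land t\le j$ for all $t\in F_\eta$. Every $\pi$ near $\bar\rho$ has a lift forcing these inequalities, so all the terms $n\land t$ are admissible at $\pi$. Let $\delta$ be a majorant at $\pi$ with $\pi\Vdash v_\pi\land n\le\delta$. Then $\pi$ forces $v_\pi\le n\to\delta$, and $t\le n\to\delta$ for all $t\in F_\eta$. Correctness of $\cM$ gives $\pi\Vdash x_\eta\le n\to\delta$, and so $\pi\Vdash n\le\delta$. Hence $n$ is admissible.

\emph{Case 4: all other pairs.} Either $q=q'=v$, or $q'\le\ell$ for some $\ell\in P_0\setminus P$ other than $j$. In both situations, every point of $n_P\setminus q$ lies outside $q'$. Such a point also lies outside $j$. Put
\[
n=a\land\bigwedge P\land\bigwedge_{\ell\in P_0\setminus(P\cup\{j\})}(\ell\to q').
\]
On $[\rho]$, the terms $j,q,q'$ agree on $a\land(j\leftrightarrow q')$, so $n\land(j\leftrightarrow q')\le n_P$. Together with \eqref{eq:cellR}, this verifies \eqref{eq:simul} for $n$ and $q'$. Lemma~\ref{l:simul} gives
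\[
\rho\Vdash n\land\lt q'\land(q'\to j)\le j.
\]
A point of $n_P$ that is maximal outside $q$ lies in $n$, lies outside $q'$ and $j$, and has all its strict successors in $q'\land j$. It would violate the last inequality. Hence $\rho\Vdash n_P\le q$.
\end{proof}

\subsection{Construction of the extension}

\begin{proof}[Proof of Theorem~\ref{t:complete}]
Build a system in $\kappa^+$ stages. At each stage, for every set $F$ of at most $\kappa$ Heyting terms in the variables of earlier stages with constants from $A$, append one meet variable and one join variable for $F$. By regularity of $\kappa^+$, every set of at most $\kappa$ such terms in the resulting variables receives both. Choose $\mu$ and $H$ for this system.

We construct correct families $\cS_\xi$ for $\xi\le\lambda$, each extending the earlier ones. In length $0$ there are no rules, so any maximal family will do. Successor steps are given by Proposition~\ref{p:step}.

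At a limit $\xi$, the pullbacks of the earlier families form a coherent family by \eqref{eq:lift}, because any finitely many come from a single stage. Let $\cS_\xi$ be a maximal family containing them. A rule and all its premises involve only variables below some $\eta<\xi$. So $\cS_\xi$ is correct by Lemma~\ref{l:cons}.

Let $\pi$ be the position of length $\lambda$ with $v_\pi=\bot$, so that $[\pi]=X_\lambda$. Let $B$ be the algebra of Heyting terms with constants from $A$, modulo the equalities forced by $\pi$. The identities of $\V$ hold in $H$ and are therefore forced, so $B\in\V$. Forced conditions are satisfiable, so the homomorphism $A\to B$ is injective.

The inequalities defining $X_\lambda$ make each $x_\eta$ a lower, respectively upper, bound of $F_\eta$ in $B$. Since $v_\pi=\bot$, correctness says that it is the greatest, respectively least, such bound. Hence $B$ is $\kappa$-complete.
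\end{proof}

\section{Herbrand's theorem}\label{s:herbrand}

Let $\P\colon\C\op\to\V$ be a $\V$-doctrine with $\C$ small, and let $(\id_\C,\mathfrak i)\colon\P\to\PV$ be its quantifier completion.

\begin{definition}[Formulas and expansions]
The \emph{formulas over $\P$ in context $X$} are generated from the elements of $\P(X)$ by $\land,\lor,\to$, and by forming $\exists Y\,\phi$ and $\forall Y\,\phi$ from a formula $\phi$ in context $X\times Y$. Each has an evident value $\val\phi\in\PV(X)$.

An occurrence is \emph{positive} if it lies in the antecedents of an even number of implications, and \emph{negative} otherwise. A formula is \emph{existential} if every $\exists$ in it is positive and every $\forall$ is negative. It is \emph{universal} if the reverse holds.

Let $K$ be a finite set of morphisms with domain $S$. For $\phi$ in context $X$ and $g\colon S\to X$, define the \emph{expansion} $\phi^K(g)\in\P(S)$ as follows. Put $\alpha^K(g)=\P(g)(\alpha)$ for $\alpha\in\P(X)$, let expansion commute with the connectives, and set
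\[
(\exists Y\,\phi)^K(g)=\bigvee_{h\in K\cap\Hom(S,Y)}\phi^K(\langle g,h\rangle),\qquad
(\forall Y\,\phi)^K(g)=\bigwedge_{h\in K\cap\Hom(S,Y)}\phi^K(\langle g,h\rangle).
\]
\end{definition}

\begin{theorem}[Herbrand's theorem for $\V$-doctrines]\label{t:herbrand}
Let $\V$ be any variety of Heyting algebras, $\P$ a $\V$-doctrine over a small category, and $\phi$ an existential formula over $\P$ in context $S$. The following are equivalent.
\begin{enumerate}
\item $\val\phi=\top$ in $\PV(S)$.
\item There is a finite set $K$ of morphisms with domain $S$ such that $\phi^K(\id_S)=\top$ in $\P(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1). By simultaneous induction on $\psi$, we have $\mathfrak i_S(\psi^K(g))\le\PV(g)(\val\psi)$ for existential $\psi$, and the reverse inequality for universal $\psi$. At a quantifier, reindex the unit of $\exists Y$ or the counit of $\forall Y$ along $\langle g,h\rangle$. Now take $\psi=\phi$ and $g=\id_S$.

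(1) $\Rightarrow$ (2). Choose an ultrafilter on the set of all finite $K$ that contains $\{K\mid h\in K\}$ for every morphism $h$ with domain $S$. Let $A\supseteq\P(S)$ be the corresponding ultrapower. Write $\psi^*(g)\in A$ for the class of $(\psi^K(g))_K$.

Let $\kappa$ be an infinite bound on the number of morphisms of $\C$. By Theorem~\ref{t:complete}, embed $A$ into a $\kappa$-complete $B\in\V$. Let $\R(X)=B^{\Hom(S,X)}$, as in Example~\ref{e:model}. The assignment $\mathfrak m_X(\alpha)(g)=\P(g)(\alpha)$ defines a morphism $\P\to\R$ over $\C$. It extends to a first-order morphism $\mathfrak n\colon\PV\to\R$.

We claim that $\mathfrak n(\val\psi)(g)\le\psi^*(g)$ for existential $\psi$, and that the reverse holds for universal $\psi$. Use simultaneous induction. Elements of $\P$ and connectives are immediate. For each $h\colon S\to Y$, almost all $K$ contain $h$, so $\psi^*(\langle g,h\rangle)\le(\exists Y\,\psi)^*(g)$. For existential $\psi$, this gives
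\[
\mathfrak n(\val{\exists Y\,\psi})(g)=\bigvee_{h\colon S\to Y}\mathfrak n(\val\psi)(\langle g,h\rangle)\le(\exists Y\,\psi)^*(g).
\]
The step for $\forall$ is dual.

By (1) and the claim, $\phi^*(\id_S)=\top$. Therefore $\phi^K(\id_S)=\top$ for almost all $K$.
\end{proof}

\begin{corollary}\label{c:embed}
Every $\V$-doctrine over a small category embeds into its quantifier completion. Moreover, whether an existential formula over $\P$ has value $\top$ in $\PV$ does not depend on the variety $\V$ containing the fibers of $\P$.
\end{corollary}

\begin{proof}
For injectivity, apply Theorem~\ref{t:herbrand} to $\alpha\to\beta$ with $\alpha,\beta\in\P(S)$. For the second assertion, note that condition (2) does not mention $\V$.
\end{proof}

\begin{corollary}\label{c:sequent}
Let $\beta\in\P(S\times Z)$, and take finite families of elements $\alpha_i\in\P(S\times Y_i)$, $\gamma_h\in\P(S\times W_h)$ and $\delta_k\in\P(S\times Z\times V_k)$. Put $T=S\times Z\times\prod_hW_h$, and write $\pr_U$ for its projection onto a factor $U$. The following are equivalent, where $\mathfrak i$ is omitted.
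\begin{enumerate}
\item In $\PV(S)$,
\[
\bigwedge_i\forall Y_i\,\alpha_i\land\bigwedge_h\exists W_h\,\gamma_h\le\forall Z\Big(\beta\lor\bigvee_k\exists V_k\,\delta_k\Big).
\]
\item There are finite sets $G_i\subseteq\Hom(T,Y_i)$ and $G'_k\subseteq\Hom(T,V_k)$ such that, in $\P(T)$,
\begin{multline*}
\bigwedge_i\bigwedge_{g\in G_i}\P(\langle\pr_S,g\rangle)(\alpha_i)\land\bigwedge_h\P(\pr_{S\times W_h})(\gamma_h)\\
\le\P(\pr_{S\times Z})(\beta)\lor\bigvee_k\bigvee_{g\in G'_k}\P(\langle\pr_{S\times Z},g\rangle)(\delta_k).
\end{multline*}
\end{enumerate}
\end{corollary}

\begin{proof}
Using the adjunctions for $\to$, $\forall Z$ and the $\exists W_h$, together with Beck--Chevalley, we see that (1) is equivalent to the validity in context $T$ of
\[
\Big(\bigwedge_i\forall Y_i\,\alpha_i\land\bigwedge_h\gamma_h\Big)\to\Big(\beta\lor\bigvee_k\exists V_k\,\delta_k\Big),
\]
with all elements reindexed along projections. This formula is existential, and its expansions express inequalities of the form (2). Enlarging the sets $G_i$ and $G'_k$ preserves (2), so they can be taken from a single $K$. Now apply Theorem~\ref{t:herbrand}.
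\end{proof}

\begin{remark}[The Boolean case]\label{r:boolean}
In a first-order Boolean doctrine, $\bigvee_j\forall Z_j\,\beta_j\lor\varepsilon$ equals $\forall Z\,(\bigvee_j\beta_j\lor\varepsilon)$ with $Z=\prod_jZ_j$, reindexings along projections being understood \cite[Lem.~4.3]{AG}. Thus, when $\V$ is the variety of Boolean algebras, Corollary~\ref{c:sequent} yields \cite[Thms.~4.5 and~4.7]{AG}.
\end{remark}

\begin{remark}[Syntactic form]
Let $L$ be an intermediate logic with variety $\V$. Let $\T$ be a set of universal closures of quantifier-free formulas, in a language with a constant and without equality. Over the category of contexts and terms, let $\P(\vec x)$ consist of the quantifier-free formulas in $\vec x$, modulo equivalence in $L$ from the instances of $\T$ in the variables $\vec x$.

The calculus $\mathbf QL$ is sound for first-order $\V$-doctrines, and $\T$ holds in $\PV$. Theorem~\ref{t:herbrand} therefore shows that an existential sentence provable from $\T$ in $\mathbf QL$ has an expansion that follows in $L$ from closed instances of $\T$. The converse is immediate. This includes the statement in the introduction.
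\end{remark}

\section{Two limits of the theorem}\label{s:limits}

In both results below, $\C$ has the sets $\mathbb N^k$ as objects and all functions as morphisms, and $\P(X)=A^X$ for a suitable algebra $A$. We write elements of the fibers as families indexed by variables $y,y'$.

The first result concerns the constant domain law $\forall Y(\alpha\lor\varepsilon)=(\forall Y\,\alpha)\lor\varepsilon$, where $\varepsilon$ does not depend on $Y$. This law is automatic in the Boolean case. Our use of the bounded branching axiom is inspired by Shehtman's incompleteness argument \cite{Shehtman}.

\begin{proposition}
There are a variety $\V$ of Heyting algebras and a $\V$-doctrine over a small category that embeds into no first-order $\V$-doctrine satisfying the constant domain law.
\end{proposition}

\begin{proof}
Define $\V$ by the Gabbay--de Jongh inequality
\begin{equation}\label{eq:gdj}
\bigwedge_{i<3}\Big(\big(p_i\to\bigvee_{k\ne i}p_k\big)\to\bigvee_{k\ne i}p_k\Big)\le p_0\lor p_1\lor p_2.
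\end{equation}
It holds in the algebra of upsets of every finite tree whose nodes have at most two immediate successors \cite{GdJ}.

Consider the trees consisting of a chain $s_0<\dots<s_N$ with a leaf $t_n$ attached to each $s_n$. Let $A\in\V$ be a nonprincipal ultraproduct of their algebras of upsets, and let $\tau_n\in A$ be represented by $\{t_n\}$. The element $\lnot\tau_n$ is represented by the complement of $\{s_0,\dots,s_n,t_n\}$. Hence, for $m\ne n$ and $m'>m$,
\[
\tau_m\le\lnot\tau_n,\qquad\lnot\tau_{m'}\le\lnot\tau_m\lor\lnot\tau_n,\qquad\lnot\tau_0\lor\lnot\tau_1\ne\top.
\]

Suppose that $\P$ has an embedding as in the statement. Put $r_i=\forall y\,\lnot\tau_{3y+i}$ for $i<3$, and let $\{i,k,l\}=\{0,1,2\}$. We have
\[
r_i\le\lnot\tau_{3y+3+i}\le\lnot\tau_{3y+k}\lor\lnot\tau_{3y'+l}.
\]
Two applications of the constant domain law give $r_i\le r_k\lor r_l$.

Put $p_i=r_k\land r_l$, so that $p_k\lor p_l=r_i$. Since $\tau_{3y+i}\le p_i$, we get $(p_i\to r_i)\land\tau_{3y+i}=\bot$. Therefore $(p_i\to r_i)\le r_i$, and the left-hand side of \eqref{eq:gdj} is $\top$. It follows that
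\[
\top=p_0\lor p_1\lor p_2\le r_0\lor r_1\le\lnot\tau_0\lor\lnot\tau_1,
\]
a contradiction.
\end{proof}

The second result adapts the familiar conflict between L\"ob's axiom and infinite ascending chains. It shows that the auxiliary operation $\lt$ of Section~\ref{s:complete} cannot be kept in the fibers.

\begin{proposition}
There is a doctrine of KM-algebras over a small category that embeds into no first-order doctrine of KM-algebras.
\end{proposition}

\begin{proof}
Let $A$ be the chain $b_0<b_1<\dots<a_2<a_1<a_0=\top$. It is a KM-algebra in which $\lt$ sends each element below $\top$ to its successor. In a first-order extension of $\P$, put $q=\forall y\,a_y$. Then $\lt q\le\lt a_{y+1}=a_y$, so $\lt q\le q$. By \eqref{eq:lob}, $q=\top$. Hence $a_1=\top$, a contradiction.
\end{proof}

\section{Future work}

For Boolean doctrines, normal forms allow Herbrand's theorem to determine the whole order on the first layer of quantifiers, and this layer is the free one-step doctrine \cite[Thm.~6.1]{AG}. Such normal forms are unavailable for a general $\V$. We have not described inequalities such as $\top\le\forall Z\,\beta\lor\forall Z'\,\beta'$, and we do not know for which varieties the first layer is freely generated in one step.

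Our proof is also nonconstructive. It would be interesting to extract a bound on the size of $K$ from a given derivation.

\end{document}
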